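\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\mathsf k}
\renewcommand{\O}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
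\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Descent along correspondences]{Cohomological descent along correspondences
and derived categories of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given smooth projective varieties $X$ and $Y$ of the same dimension in characteristic zero,
we ask whether the derived category of $X$ is a descent category for some Fourier--Mukai
functor to the derived category of~$Y$. We give a cohomological criterion when $Y$ has ample
canonical class or $X$ is Fano. We prove that over $\Qb$ any two varieties of general type of
the same dimension are obtained from each other in this way, and that every variety is so
obtained from a product of curves of the same dimension.
\end{abstract}

\section{Introduction}

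Sheaves on a variety $X$ can be glued from sheaves on any flat covering $p\colon Y\to X$.
For objects of derived categories this usually fails. Elagin~\cite[Theorem 7.3]{El} found
the exact condition: the unbounded derived category of $X$ is the category of descent data
in that of $Y$ if and only if the morphism $\O_X\to Rp_*\O_Y$ splits; see also
Balmer~\cite{Ba}. Such coverings are called SCDT in~\cite{El}.

Descent data are comodules over the comonad $p^*Rp_*$, and in this form they do not refer to
a morphism of varieties. Any Fourier--Mukai functor $\Phi\colon\D(X)\to\D(Y)$ between bounded
derived categories of smooth projective varieties has a right adjoint $\Psi$. One can
therefore compare $\D(X)$ with the category of comodules over $\Phi\Psi$. We say that
\emph{$X$ descends from $Y$} if for some $\Phi$ the comparison functor is an equivalence,
and remains so after both varieties are multiplied by a third one. If $X$ and $Y$ descend
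from each other, we call them \emph{descent equivalent}.

Which varieties descend from a given one? We study this question for varieties of the same
dimension, where it generalizes the descent along finite coverings.

For varieties of general type one would expect a rigid answer. By the theorem of Bondal and
Orlov~\cite{BO}, a variety with ample canonical class is determined by its derived category.
A variety dominates only finitely many varieties with ample canonical class. Further examples
come from \'etale coverings: $X$ descends from $Y$ if some finite \'etale covering of $Y$ has
a finite surjective map to $X$. The latter relation was studied by Bogomolov and
Tschinkel~\cite{BT1,BT2}, who asked whether it holds for any two curves of genus at least $2$
over~$\Qb$. In higher dimensions it certainly does not hold for all pairs, since $Y$ may be
simply connected.

We show that for derived categories there is no such rigidity, in any dimension. Below, the
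base field $\k$ is algebraically closed of characteristic zero, and $X$, $Y$ are smooth
connected projective varieties of the same dimension $n\ge1$.

\smallskip
{\bf Theorem~\ref{th_general}.} Suppose that $Y$ is of general type and is defined
over~$\Qb$. Then $X$ descends from $Y$ if and only if $X$ is defined over $\Qb$. It is descent
equivalent to $Y$ if and only if it is defined over $\Qb$ and is of general type.

\smallskip
The first statement is an analogue of Belyi's theorem~\cite{Be}. The second says that the
$n$-dimensional varieties of general type over $\Qb$ form exactly one class of descent
equivalence. Under the assumptions of Bondal and Orlov, descent equivalence is realized by a
finite flat correspondence which acts on derived categories as a common \'etale covering would.

\smallskip
{\bf Theorem~\ref{th_twosided}.} Suppose that $X$ and $Y$ are defined over $\Qb$, and either
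both have ample canonical class or both are Fano. Then there are finite flat morphisms
$X\xleftarrow{p}Z\xrightarrow{q}Y$, with $Z$ smooth, such that $\Phi=q_*p^*$ has a two-sided
adjoint $\Psi$, and the identity functors are direct summands of $\Psi\Phi$ and of $\Phi\Psi$.

\smallskip
Over an arbitrary $\k$ the answer is expressed through K\"ahler differentials over~$\Q$.

\smallskip
{\bf Theorem~\ref{th_criterion}.} Suppose that $\omega_Y$ or $\omega_X^{-1}$ is ample. Then
$X$ descends from $Y$ if and only if the natural map
$$H^n\bigl(X\times Y,\ \Omega^n_{X\times Y/\Q}\otimes(\omega_X^{-1}\boxtimes\omega_Y)\bigr)
\to H^0(X,\O_X)\otimes H^n(Y,\omega_Y)=\k$$
is nonzero.

\smallskip
Grothendieck asked whether every variety is dominated by a product of curves. Serre showed
that this is not so, see~\cite{Sc}. The criterion gives the opposite answer for derived
categories, with no condition on the field of definition.

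\smallskip
{\bf Theorem~\ref{th_curves}.} Every $X$ descends from $C^n$ for some curve $C$.

\smallskip
The positivity assumption in the criterion cannot be dropped: elliptic curves are descent
equivalent only when they are isogenous. We give a complete answer for curves, but we have no
criterion for varieties of intermediate Kodaira dimension.

Pairs of functors as in Theorem~\ref{th_twosided} are known as separable equivalences in
representation theory~\cite{Li} and as orbifold equivalences in the work of Carqueville and
Runkel~\cite{CR}. The number $\tr(Z,s)$ of Section~\ref{s3} is a geometric form of their
quantum dimension, and Proposition~\ref{prop_sufficient} follows their principle that an
invertible quantum dimension gives a splitting. Correspondences comparing canonical classes
were studied by Voisin~\cite{Vo}.

Our main task is to find correspondences with nonzero trace. We obtain them as degeneracy loci
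of vector bundles on a singular scheme, and the bundles are supplied by algebraic $K$-theory.
The role of absolute differentials in the infinitesimal theory of cycles was discovered by
Bloch~\cite{Bl}; see also~\cite{GG}. Goodwillie's theorem was applied to the semiregularity
traces of~\cite{BF} by Pridham~\cite{Pr}. We also use the doubling construction, as Binda and
Krishna~\cite{BK} do for cycles with modulus, and Kleiman's method of smoothing
cycles~\cite{Kl1}.

Here is the plan of the text. Section~\ref{s2} recalls comonads and defines descent kernels.
In Section~\ref{s3} the SCDT property is extended to correspondences. Necessary conditions for
descent are found in Section~\ref{s4}. Section~\ref{s5} lists what we need from $K$-theory.
The main construction occupies Section~\ref{s6}. The first three theorems are deduced from it
in Section~\ref{s7}, and curves and their products are treated in Section~\ref{s8}.

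\section{Comonads and descent kernels}\label{s2}

By a variety we mean a smooth connected projective scheme over $\k$. We put
$\D(X)=\D^b(\coh X)$. All functors are derived, and pull-backs of bundles along projections are
often omitted. The sheaves $\Omega^j_S$ are taken over $\k$ unless $\Q$ is indicated. For a
variety $X$ of dimension $n$ we denote by $\int_X\colon H^n(X,\omega_X)\to\k$ the trace map,
and by $\eta_X$ the class with $\int_X\eta_X=1$.

Let $\Phi\colon\mathcal B\to\mathcal C$ be a functor with a right adjoint $\Psi$ and unit
$u\colon\Id\to\Psi\Phi$. A comodule over the comonad $\Phi\Psi$ is an object $F\in\mathcal C$
with a counital and coassociative morphism $F\to\Phi\Psi F$. The \emph{comparison functor}
sends $E\in\mathcal B$ to the comodule $(\Phi E,\Phi u_E)$.

\begin{predl}[{\cite[Corollary 3.11]{El}}]\label{prop_beck}
If $\mathcal B$ is Karoubian complete and $u$ has a left inverse, then the comparison functor
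is an equivalence.
\end{predl}

An object $K\in\D(X\times Y)$ defines, for every variety $T$, a Fourier--Mukai functor
$\Phi_T\colon\D(T\times X)\to\D(T\times Y)$. The right adjoints of these functors are given by
one kernel $K^R$. The units and counits are induced by morphisms of kernels, see~\cite{CW}. In
particular, all the units come from one morphism $\O_\Delta\to K^R\circ K$ in $\D(X\times X)$.

\begin{definition}
We call $K$ a \emph{descent kernel} if the comparison functor of $\Phi_T$ is an equivalence for
every variety $T$. If such a $K$ exists, we say that $X$ \emph{descends from} $Y$ and write
$X\preceq Y$.
\end{definition}

\begin{lemma}\label{lemma_kernel}
The following are equivalent:
\begin{enumerate}
\item $K$ is a descent kernel;
\item all the functors $\Phi_T$ are faithful;
\item the morphism $\O_\Delta\to K^R\circ K$ splits.
\end{enumerate}
In particular, the relation $\preceq$ is transitive.
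\end{lemma}
\begin{proof}
The forgetful functor on comodules is faithful, so 1 implies 2. The unit of a faithful left
adjoint is a monomorphism on each object, and monomorphisms in a triangulated category split.
Taking $T=X$ and the object $\O_\Delta$, we see that 2 implies 3. Finally, 3 implies 1 by
Proposition~\ref{prop_beck}.
\end{proof}

For the pull-back along $p\colon Y\to X$, condition 3 is the splitting of $\O_X\to p_*\O_Y$.
So for flat morphisms our definition agrees with the SCDT property of~\cite{El}.

\section{SCDT correspondences}\label{s3}

From now on $\dim X=\dim Y=n\ge1$. A \emph{correspondence} is a diagram
$X\xleftarrow{p}Z\xrightarrow{q}Y$, where $Z$ is a finite disjoint union of $n$-dimensional
varieties, each of which dominates both $X$ and $Y$. The Jacobian
$dq\colon q^*\omega_Y\to\omega_Z$ is a section of
$\omega_{Z/Y}=\omega_Z\otimes q^*\omega_Y^{-1}$.

\begin{definition}
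A correspondence is \emph{SCDT over $X$} if the morphism $\O_X\to p_*\omega_{Z/Y}$ given by
$dq$ splits.
\end{definition}

By Grothendieck duality,
$$\Hom(p_*\omega_{Z/Y},\O_X)=\Hom(\omega_{Z/Y},\omega_{Z/X})=\Hom(p^*\omega_X,q^*\omega_Y).$$
For an element $s$ of this space, the composition $\O_X\to p_*\omega_{Z/Y}\to\O_X$ is a scalar.
Twisting by $\omega_X$ and evaluating on $\eta_X$, we find that this scalar equals
$$\tr(Z,s)=\int_Z(dq\circ s)(p^*\eta_X).$$
So a correspondence is SCDT over $X$ if and only if $\tr(Z,s)\ne0$ for some $s$.

The last formula makes sense for any morphisms $p,q$ from an $n$-dimensional variety~$Z$. If
$p$ is not dominant then $p^*\eta_X=0$, and if $q$ is not dominant then $dq=0$. Hence
$\tr(Z,s)\ne0$ implies that $Z$ is a correspondence.

\begin{predl}\label{prop_sufficient}
Let $Z$ be SCDT over $X$, and let $N$ be a line bundle on $Z$. Then $(p,q)_*N$ is a descent
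kernel. In particular, $X\preceq Y$.
\end{predl}
\begin{proof}
The functor is $\Phi=q_*(N\otimes p^*-)$. Its right adjoint is $\Psi=p_*(N^{-1}\otimes q^!-)$,
where $q^!=\omega_{Z/Y}\otimes q^*$. For $F\in\D(Z)$ consider the composition of a unit and a
counit
$$F\to q^!q_*F=\omega_{Z/Y}\otimes q^*q_*F\to\omega_{Z/Y}\otimes F.$$
It is induced by a morphism of kernels $\O_\Delta\to\Delta_*\omega_{Z/Y}$ on $Z\times Z$, so it
is the multiplication by a section of $\omega_{Z/Y}$. Over the open subset of $Y$ where $q$ is
finite and \'etale, the two arrows are the inclusion of, and the projection to, the summand
given by the diagonal in $Z\times_YZ$. Therefore the section is $dq$.

Choose $s$ with $\tr(Z,s)=1$. It follows that the composition
$$E\to\Psi\Phi E\to p_*(\omega_{Z/Y}\otimes p^*E)=E\otimes p_*\omega_{Z/Y}\xrightarrow{s}E$$
is the identity. All the arrows come from morphisms of kernels, so the same holds for
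$E\in\D(T\times X)$. Now apply Proposition~\ref{prop_beck}.
\end{proof}

\section{Absolute differentials and necessary conditions}\label{s4}

For a variety $S$ there is an exact sequence
\begin{equation}\label{eq_KS}
0\to\Omega^1_{\k/\Q}\otimes_\k\O_S\to\Omega^1_{S/\Q}\to\Omega^1_S\to0.
\end{equation}
Its class $\kappa_S\in H^1(S,T_S)\otimes\Omega^1_{\k/\Q}$ is the Kodaira--Spencer class. We
also regard it as a linear map $\Der(\k)\to H^1(S,T_S)$. For a curve $C$ we denote by $\k_C$
the smallest algebraically closed subfield of $\k$ over which $C$ is defined. This is the
algebraic closure of the residue field of the moduli point of $C$.

The next lemma is well known.

\begin{lemma}\label{lemma_KS}
\begin{enumerate}
\item The variety $X$ is defined over $\Qb$ if and only if the surjection
$\Omega^n_{X/\Q}\to\omega_X$ splits.
\item For a curve $C$ one has $\ker\kappa_C=\Der(\k/\k_C)$.
\end{enumerate}
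\end{lemma}
\begin{proof}
1. A model over $\Qb$ splits~\eqref{eq_KS}. Conversely, a section of
$\Omega^n_{X/\Q}\to\omega_X$ splits the quotient of $\Omega^n_{X/\Q}$ which is an extension of
$\omega_X$ by $\Omega^1_{\k/\Q}\otimes\Omega_X^{n-1}$. The class of this extension is
$\pm\kappa_X$, so $\kappa_X=0$.

Spread $X$ out to a smooth projective family over a smooth connected $\Qb$-scheme $U$ with
$\Qb(U)\subset\k$. After shrinking $U$, the Kodaira--Spencer map of the family vanishes
identically and $h^1(T)$ is constant on the fibres. By~\cite{KS}, all the complex fibres are
isomorphic. So the geometric generic fibre becomes isomorphic to a constant one over
$\mathbb C$, and hence already over the algebraic closure of $\Qb(U)$.

2. For genus zero this is trivial. For positive genus it holds because the Kodaira--Spencer map
of the universal (pointed, in genus one) curve is an isomorphism.
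\end{proof}

Put
$$W=X\times Y,\qquad V=\omega_X^{-1}\boxtimes\omega_Y.$$
Since $\omega_Y$ is a direct summand of $\Omega^n_W$, the bundle $\omega_X$ is a direct summand
of $\Omega^n_W\otimes V^{-1}$. So the pull-back of $\eta_X$ defines a class
$\gamma_{X,Y}\in H^n(W,\Omega^n_W\otimes V^{-1})$. For a morphism $z=(p,q)\colon Z\to W$ and
a section $s$ of $z^*V$ we have
\begin{equation}\label{eq_trace}
\tr(Z,s)=\int_Z s\cdot z^*\gamma_{X,Y}.
\end{equation}
Define
$$\tau_{X,Y}\colon H^n(W,\Omega^n_{W/\Q}\otimes V)\to\k,\qquad
\alpha\mapsto\int_W\alpha\wedge\gamma_{X,Y}.$$
Here and below, absolute forms are projected to relative ones before integration. Up to sign,
$\tau_{X,Y}$ is induced by $\Omega^n_{W/\Q}\to\omega_X$, followed by the projection of
$H^n(W,\O_X\boxtimes\omega_Y)$ to $H^0(X,\O_X)\otimes H^n(Y,\omega_Y)$. This is the map from
the introduction.

For $K\in\D(W)$ let $\At(K)\colon K\to K\otimes\Omega^1_{W/\Q}[1]$ be the Atiyah class over
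$\Q$, and let $\At_X(K)\colon K\to K\otimes\Omega^1_X[1]$ be its projection. For a morphism
$\phi\colon K\to K\otimes V$ put
$$t(K,\phi)=\tau_{X,Y}\bigl(\tr(\phi\cdot\At(K)^n)\bigr)
=\pm\int_W\tr\bigl(\phi\cdot\eta_X\cdot\At_X(K)^n\bigr).$$

\begin{predl}\label{prop_necessary}
If $K$ is a descent kernel, then $t(K,\phi)\ne0$ for some $\phi$. In particular,
$\tau_{X,Y}\ne0$.
\end{predl}
\begin{proof}
Take $T=X$. Let $\At_T$ denote the Atiyah class along the first factor of $T\times X$. Consider
$$\theta=\eta_T\cdot\At_T(\O_\Delta)^n\in\Ext^{2n}(\O_\Delta,\O_\Delta\otimes\omega_T^2).$$
The Koszul complex shows that $\At_T(\O_\Delta)^n$ generates the sheaf
$\mathcal Ext^n(\O_\Delta,\O_\Delta\otimes\omega_T)\cong\O_\Delta$. The local-to-global
spectral sequence identifies the group above with $H^n(X,\omega_X)$, and $\theta$ with a
nonzero multiple of $\eta_X$. So $\theta\ne0$.

The functor $\Phi_T$ sends $\O_\Delta$ to $K$. It commutes with $\eta_T$ and $\At_T$, because
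these are given by morphisms of kernels on $T\times T$. Since $\Phi_T$ is faithful, the class
$\eta_X\cdot\At_X(K)^n\in\Ext^{2n}(K,K\otimes\omega_X^2)$ is nonzero. The Serre dual of this
space is $\Hom(K,K\otimes V)$, which gives $\phi$.
\end{proof}

Let $\pi\colon\Tot(V)\to W$ be the total space of $V$, and let $\lambda$ be the tautological
section of $\pi^*V$.

\begin{lemma}\label{lemma_spectral}
If $X\preceq Y$, then there is an integral proper subscheme $Z_0\subset\Tot(V)$ with
$t(\pi_*\O_{Z_0},\lambda)\ne0$. Any such $Z_0$ dominates $X$, and $\lambda|_{Z_0}\ne0$.
\end{lemma}
\begin{proof}
Take $(K,\phi)$ from Proposition~\ref{prop_necessary}. Let $F$ be the cone of
$$\lambda-\phi\colon\pi^*(K\otimes V^{-1})\to\pi^*K.$$
The natural morphism $K\to\pi_*F$ intertwines $\phi$ and $\lambda$. It is an isomorphism, as
one sees on cohomology sheaves. In particular, $F$ has proper support.

The morphism $\lambda\cdot\At^n$ is induced by a morphism of kernels, so its trace is additive
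in distinguished triangles. Thus $t(\pi_*-,\lambda)$ is a nonzero function on the Grothendieck
group of coherent sheaves on $\Tot(V)$ with proper support. This group is generated by the
structure sheaves of integral subschemes, which gives $Z_0$. Clearly $\lambda|_{Z_0}\ne0$.

The number $t$ is obtained from a class in $H^n(W,\O_X\boxtimes\omega_Y)$ as a global section
of the $n$-th direct image on $X$. So it can be computed over any nonempty open subset of $X$.
Hence $Z_0$ dominates $X$.
\end{proof}

The following argument is parallel to the one used for equivalences in~\cite{Ka}.

\begin{corollary}\label{cor_big}
If $X\preceq Y$ and $X$ is of general type, then so is $Y$.
\end{corollary}
\begin{proof}
Cut $Z_0$ by general very ample divisors and resolve the singularities of a component. We get
an $n$-dimensional variety $Z$ with a generically finite morphism $p\colon Z\to X$, a morphism
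$q\colon Z\to Y$, and a nonzero map $p^*\omega_X\to q^*\omega_Y$. Then $q^*\omega_Y$ is big.
Hence $q$ is generically finite and $\omega_Y$ is big.
\end{proof}

\section{Algebraic $K$-theory of thickenings}\label{s5}

In this section schemes are projective over $\k$, but may be singular and non-reduced. We use
the non-connective $K$-theory of Thomason and Trobaugh~\cite{TT}. The group $K_0(S)$ is
generated by vector bundles. For a closed subscheme $S'\subset S$, the groups $K_i(S,S')$ are
the homotopy groups of the fibre of $K(S)\to K(S')$.

Let $HH$ and $HN$ denote Hochschild and negative cyclic homology over $\Q$. There are natural
maps of spectra
$$K(S)\to HN(S)\to HH(S)\to R\Gamma(S,\Omega^{n+1}_S)[n+1].$$
The first is the Jones--Goodwillie character, and the last is a component of the
Hochschild--Kostant--Rosenberg (HKR) map. Put
$\Omega^{n+1}_{S,S'}=\ker(\Omega^{n+1}_S\to\Omega^{n+1}_{S'})$. We get homomorphisms
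$$\cl\colon K_i(S,S')\to H^{n+1-i}(S,\Omega^{n+1}_{S,S'}),$$
which commute with pull-backs and, up to sign, with boundary maps. We need two theorems.

\begin{theorem}[{Goodwillie~\cite{Go}; for schemes see~\cite[Section 4]{CHSW}}]\label{th_goodwillie}
If $S'\subset S$ is defined by a nilpotent ideal, then $K_i(S,S')\to HN_i(S,S')$ is an
isomorphism for all $i$.
\end{theorem}

\begin{theorem}[{Morrow~\cite{Mo}; Kerz, Strunk and Tamme~\cite[Theorem A]{KST}}]\label{th_procdh}
Let $f\colon\tilde S\to S$ be a proper morphism which is an isomorphism over the complement of
a closed subscheme $B$. Put $E=f^{-1}(B)$. Let $B_m$ and $E_m$ be defined by the $m$-th powers
of the ideals of $B$ and $E$. Then
$$\{K_i(S,B_m)\}_m\to\{K_i(\tilde S,E_m)\}_m$$
is an isomorphism of pro-groups. In particular, for large $m$ the image of $K_0(\tilde S,E_m)$
in $K_0(\tilde S,E)$ is contained in the image of $K_0(S,B)$.
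\end{theorem}

Let $W$ be any variety and $V$ any line bundle on it. Consider the thickenings
$$W_m=\Spec_W\bigl(\Sym V/\Sym^{\ge m}V\bigr).$$
Local sections of $V$ are functions on $W_m$. So the de Rham differential gives a map of
sheaves of abelian groups $d\colon\Omega^n_{W/\Q}\otimes V\to\Omega^{n+1}_{W_m}$.

\begin{lemma}\label{lemma_K1}
For every $\alpha\in H^n(W,\Omega^n_{W/\Q}\otimes V)$ and every $m\ge2$ there is an element
$u_m\in K_1(W_m)$ with $\cl(u_m)=d\alpha$.
\end{lemma}
\begin{proof}
Compute $HH$ and $HN$ by \v Cech complexes for a finite affine covering of $W$. The grading of
$\Sym V$ decomposes the mixed complex $(C_\bullet(\O_{W_m}),b,B)$ by weights. The part of
weight one is a direct summand of the relative complex of $(W_m,W)$.

As $m\ge2$, this part is the same as for the algebra $\Sym V$, which is a filtered colimit of
smooth $\Q$-algebras. By the HKR theorem, it is quasi-isomorphic as a mixed complex to the
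weight one part of $(\Omega^\bullet_{\Sym V/\Q},0,d)$. For a \v Cech cocycle representing
$\alpha$, the cochain $d\alpha$ is killed by the \v Cech differential and by $d$. So it defines
a class in $HN_1(W_m,W)$ whose image in $H^n(\Omega^{n+1}_{W_m})$ is $d\alpha$. By
Theorem~\ref{th_goodwillie}, this class comes from $K_1(W_m,W)$.
\end{proof}

\section{Construction of correspondences}\label{s6}

In this section $W=S_1\times S_2$ is a product of two varieties of dimension $n$, and
$V=L_1^{-1}\boxtimes L_2$ for line bundles $L_i$ on $S_i$.

\begin{theorem}\label{th_cycles}
Let $\alpha\in H^n(W,\Omega^n_{W/\Q}\otimes V)$ and
$\gamma\in H^n(W,\Omega^n_W\otimes V^{-1})$ be classes with $\int_W\alpha\wedge\gamma\ne0$.
\begin{enumerate}
\item If $L_2$ is ample, then there exist an $n$-dimensional variety $Z$, a finite morphism
$z\colon Z\to W$ and a section $s$ of $z^*V$ such that $\int_Zs\cdot z^*\gamma\ne0$.
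\item If both $L_1$ and $L_2$ are ample, then one can arrange that $s$ vanishes nowhere.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi\colon P\to W$ be the bundle of rank one quotients of $L_1\oplus L_2$. It has dimension
$2n+1$. Let $\sigma_i\colon L_i\to\O_P(1)$ be the tautological maps. Put
$$D=\{\sigma_2=0\},\qquad D'=\{\sigma_1=0\},\qquad \lambda=\sigma_1/\sigma_2.$$
Then $D$ and $D'$ are disjoint sections of $\pi$. The section $\lambda$ of $\pi^*V$ has a
simple pole along $D$ and vanishes exactly on $D'$. We have $P\setminus D=\Tot(V)$ and
$P\setminus D'=\Spec_W\Sym V$, where a local section $v$ of $V$ is identified with the function
$v/\lambda$. In particular, the scheme $mD$ is $W_m$.

Put $\Gamma=D$ in case 1 and $\Gamma=D\sqcup D'$ in case 2. We shall find $Z$ as a closed
subvariety of $P$ disjoint from $\Gamma$, and take $z=\pi|_Z$ and $s=\lambda|_Z$. Such a $z$ is
both affine and proper, hence finite.

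\smallskip
\emph{Step 1: a contraction.} In case 1 choose an ample $H$ on $S_1$ such that $H\otimes L_1$
is ample, and put $M=\O_P(1)\otimes H=(H\boxtimes L_2)(D)$. In case 2 put
$M=\O_P(2)=(L_1\boxtimes L_2)(D+D')$. In both cases $M$ is a power of the tautological bundle
for a sum of two semiample line bundles, so $M$ is semiample. Let $g\colon P\to J$ be the
corresponding morphism with connected fibres onto a normal projective scheme.

The bundle $M(-\Gamma)$ is the pull-back of an ample bundle on $W$. Therefore $M$ has positive
degree on every irreducible curve not contained in $\Gamma$. It follows that
$g^{-1}g(\Gamma)=\Gamma$ and that $g$ is an isomorphism outside $\Gamma$. On each component of
$\Gamma$ the bundle $M$ is pulled back from $S_1$ or from $S_2$. Hence
\begin{equation}\label{eq_dim}
\dim g(\Gamma)\le n.
\end{equation}
Let $B\subset J$ be defined by the square of the ideal of $g(\Gamma)$. Then $g^{-1}(B)$ is
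supported on $\Gamma$ and contains the scheme $2D$.

\smallskip
\emph{Step 2: a linear functional.} We have $\lambda\pi^*\gamma\in H^n(P,\Omega^n_P(D))$. Define
$$\ell\colon H^{n+1}(P,\Omega^{n+1}_P(-D))\to\k,\qquad \ell(c)=\int_Pc\wedge\lambda\pi^*\gamma.$$
Note that $\Omega^{n+1}_{P,2D}\subset\Omega^{n+1}_P(-D)$. We need the values of $\ell$ on two
kinds of classes.

First, let $Z\subset P\setminus D$ be a closed smooth subvariety of $P$ of dimension $n$. Its
fundamental class $[Z]\in H^{n+1}_Z(P,\Omega^{n+1}_P)$ defines a class in the source of $\ell$,
and
\begin{equation}\label{eq_cycle}
\ell([Z])=\pm\int_Z\lambda\pi^*\gamma.
\end{equation}

Second, let $\partial(d\alpha)\in H^{n+1}(P,\Omega^{n+1}_{P,2D})$ be the boundary of the class
$d\alpha\in H^n(2D,\Omega^{n+1}_{2D})$. We claim that
\begin{equation}\label{eq_residue}
\ell(\partial(d\alpha))=\pm\int_W\alpha\wedge\gamma\ne0.
\end{equation}
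Indeed, the residue sequence $0\to\omega_P\to\omega_P(D)\to\omega_D\to0$ shows that the left
hand side is $\pm\int_D\mathrm{Res}_D(\lambda\,d\alpha\wedge\pi^*\gamma)$. Write a component of
a \v Cech cocycle for $\alpha$ as $a\otimes v$, where $v$ is a local generator of $V$. Then
$y=v/\lambda$ is a local equation of $D$, and
$$\lambda\,d(ya)=\Bigl(\frac{dy}y\wedge a+da\Bigr)\otimes v.$$
The residue of this form is $a\otimes v$, which proves~\eqref{eq_residue}.

\smallskip
\emph{Step 3: a vector bundle on the double.} Let $\hat J$ be the union of two copies of $J$
glued along $B$:
$$\hat J=\Spec_J(\O_J\times_{\O_B}\O_J).$$
It is finite over $J$, hence projective. Let $g_1,g_2\colon P\to\hat J$ be the two copies
of~$g$.

The restrictions of a form on $\hat J$ to the two copies of $J$ agree on $B$. So their
difference is a section of $\Omega^{n+1}_{J,B}$. Pulling it back by $g$, we get a linear map
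$$\delta\colon H^{n+1}(\hat J,\Omega^{n+1}_{\hat J})\to H^{n+1}(P,\Omega^{n+1}_P(-D)).$$
On classes coming from $H^{n+1}(\hat J,\Omega^{n+1}_{\hat J,B})$ one has $\delta=g_1^*-g_2^*$,
where $g_i^*$ are the pull-backs of relative classes.

Apply Theorem~\ref{th_procdh} to the morphism $g_1\sqcup g_2\colon P\sqcup P\to\hat J$ and the
subscheme~$B$. The scheme $E_m$ is a disjoint union of thickenings of the components of
$\Gamma\sqcup\Gamma$. The one which is supported on the first copy of $D$ contains $2D$ and is
contained in $m'D$ for some $m'$. Define $u\in K_1(E_m)$ on this component as the restriction
of the element $u_{m'}$ from Lemma~\ref{lemma_K1}, and as zero on the other components.

For large $m$, the image of $\partial u\in K_0(P\sqcup P,E_m)$ in $K_0(P\sqcup P,E)$ is the
pull-back of some $\zeta\in K_0(\hat J,B)$. By the naturality of $\cl$, in
$H^{n+1}(P,\Omega^{n+1}_{P,2D})$ we have
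$$g_1^*\cl(\zeta)=\pm\partial(d\alpha),\qquad g_2^*\cl(\zeta)=0.$$
The image of $\zeta$ in $K_0(\hat J)$ is a difference of vector bundles. So,
by~\eqref{eq_residue}, there is a vector bundle $\mathcal E$ on $\hat J$ with
$$\ell\,\delta\,\cl(\mathcal E)\ne0.$$

\smallskip
\emph{Step 4: a degeneracy locus.} Since $\hat J$ is projective, $\mathcal E$ is the pull-back
of a vector bundle under a morphism $h\colon\hat J\to G$, where $G$ is the product of a
Grassmannian and a projective space. Hence the functional $\ell\delta h^*$ on
$H^{n+1}(G,\Omega^{n+1}_G)$ is nonzero.

This space is spanned by the usual Chern characters $\ch_{n+1}(F)$ of vector bundles on~$G$.
Globally generated bundles suffice, because $\ch_{n+1}(F(m))$ is a polynomial in~$m$. Further,
$c_{n+1}(F^{\oplus m})$ is a polynomial in $m$ with linear coefficient
$(-1)^nn!\,\ch_{n+1}(F)$. So $\ell\delta h^*c_{n+1}(F)\ne0$ for some globally generated $F$.
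Composing $h$ with the morphism defined by $F$, we may assume that $G$ is a Grassmannian and
$F$ is its universal quotient bundle.

The class $c_{n+1}(F)$ is represented by a Schubert variety $\Sigma$, the locus where
$\mathrm{rk}\,F-n$ general sections of $F$ are dependent. It has codimension $n+1$. It is smooth
outside the locus of corank at least two, which is empty or has codimension $2n+4>\dim P$.
Replace $\Sigma$ by a general translate and apply Kleiman's transversality theorem~\cite{Kl2}.
By~\eqref{eq_dim}, $\Sigma$ does not meet $h(B)$. The morphisms $hg_i\colon P\to G$ avoid the
singular locus of $\Sigma$ and are transversal to~$\Sigma$. So the schemes
$Z_i=(hg_i)^{-1}(\Sigma)$ are disjoint from $\Gamma$, and are smooth of dimension $n$ or empty.

The class $h^*[\Sigma]$ has support disjoint from $B$, so it is a relative class. Its
pull-backs by $g_i$ are the fundamental classes $[Z_i]$. Therefore
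$$\ell([Z_1])-\ell([Z_2])=\ell\delta h^*[\Sigma]\ne0.$$
By~\eqref{eq_cycle}, some connected component $Z$ of $Z_1$ or $Z_2$ has the required property.
\end{proof}

\section{Derived descent for varieties of general type}\label{s7}

We return to the varieties $X$ and $Y$ of dimension $n$.

\begin{theorem}\label{th_criterion}
Suppose that $\omega_Y$ or $\omega_X^{-1}$ is ample. Then the following are equivalent:
\begin{enumerate}
\item $X$ descends from $Y$;
\item $\tau_{X,Y}\ne0$;
\item there is a correspondence between $X$ and $Y$ which is SCDT over $X$.
\end{enumerate}
These conditions hold if $X$ is defined over $\Qb$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$ is Proposition~\ref{prop_necessary}, and $3\Rightarrow1$ is
Proposition~\ref{prop_sufficient}.

$2\Rightarrow3$: apply Theorem~\ref{th_cycles}.1 to $\gamma=\gamma_{X,Y}$. If $\omega_Y$ is
ample, take $(S_1,L_1)=(X,\omega_X)$ and $(S_2,L_2)=(Y,\omega_Y)$. If $\omega_X^{-1}$ is ample,
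take $(S_1,L_1)=(Y,\omega_Y^{-1})$ and $(S_2,L_2)=(X,\omega_X^{-1})$. By~\eqref{eq_trace}, the
resulting pair has $\tr(Z,s)\ne0$.

If $X$ is defined over $\Qb$, then Lemma~\ref{lemma_KS} gives a section
$e\in H^0(X,\Omega^n_{X/\Q}\otimes\omega_X^{-1})$ lifting $1$, and
$\tau_{X,Y}(e\boxtimes\eta_Y)=\pm1$.
\end{proof}

\begin{theorem}\label{th_general}
Let $Y$ be of general type.
\begin{enumerate}
\item If $X$ is defined over $\Qb$, then there is a correspondence between $X$ and $Y$ which is
SCDT over $X$. Hence $X$ descends from $Y$.
\item Suppose that $Y$ is defined over $\Qb$. Then $X$ descends from $Y$ if and only if $X$ is
defined over $\Qb$. It is descent equivalent to $Y$ if and only if it is defined over $\Qb$ and
is of general type.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Kodaira's lemma and resolution of singularities, there are a birational morphism of
varieties $\mu\colon Y'\to Y$ and an effective $\Q$-divisor $R$ with simple normal crossing
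support such that $\mu^*K_Y-R$ is ample. Take a Kawamata covering $S_2\to Y'$ on which $R$
becomes integral, see~\cite[Proposition 4.1.12]{La}. We get a generically finite morphism
$\nu\colon S_2\to Y$ and an ample line bundle $L_2\subset\nu^*\omega_Y$.

Let $\sigma\in H^0(S_2,\omega_{S_2}\otimes L_2^{-1})$ be the composition
$L_2\to\nu^*\omega_Y\to\omega_{S_2}$. It is nonzero. By Serre duality there is a class
$\beta\in H^n(S_2,L_2)$ with $\int\sigma\beta=1$. Take $e$ as in the previous proof, and apply
Theorem~\ref{th_cycles}.1 to
$$(S_1,L_1)=(X,\omega_X),\qquad\alpha=e\boxtimes\beta,\qquad\gamma=\eta_X\boxtimes\sigma.$$
We obtain a morphism $z=(p,q')\colon Z\to X\times S_2$ and a map
$s'\colon p^*\omega_X\to q'^*L_2$. Put $q=\nu q'$, and let $s$ be the composition of $s'$ with
$q'^*L_2\to q^*\omega_Y$. Then $\tr(Z,s)=\int_Zs'\cdot z^*\gamma\ne0$.

2. A model of $Y$ over $\Qb$ gives a decomposition
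$\Omega^1_{W/\Q}=\Omega^1_{X/\Q}\oplus\Omega^1_Y$. So $\tau_{X,Y}$ factors through the map
$$H^0(X,\Omega^n_{X/\Q}\otimes\omega_X^{-1})\otimes H^n(Y,\omega_Y)\to
H^0(X,\O_X)\otimes H^n(Y,\omega_Y).$$
If $X\preceq Y$, this map is nonzero by Proposition~\ref{prop_necessary}. Then $X$ is defined
over $\Qb$ by Lemma~\ref{lemma_KS}. The converse is part 1. Finally, $Y\preceq X$ holds if and
only if $X$ is of general type, by part 1 and Corollary~\ref{cor_big}.
\end{proof}

\begin{theorem}\label{th_twosided}
Suppose that $X$ and $Y$ either both have ample canonical class or are both Fano. Suppose that
they are descent equivalent; this is so if both are defined over $\Qb$. Then there is a
correspondence $X\xleftarrow{p}Z\xrightarrow{q}Y$ such that
\begin{enumerate}
\item $p$ and $q$ are finite and flat, and $p^*\omega_X\cong q^*\omega_Y$;
\item the left and right adjoints of $\Phi=q_*p^*$ are isomorphic to the same functor $\Psi$;
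\item both units $\Id\to\Psi\Phi$ and $\Id\to\Phi\Psi$ split.
\end{enumerate}
Thus $\D(X)$ is the category of comodules over $\Phi\Psi$ on $\D(Y)$, and $\D(Y)$ is the
category of comodules over $\Psi\Phi$ on $\D(X)$.
\end{theorem}
\begin{proof}
The assertion about $\Qb$ is contained in Theorem~\ref{th_criterion}. In the proof of that
theorem both $L_1$ and $L_2$ are now ample, so Theorem~\ref{th_cycles}.2 applies. It gives a
correspondence $Z'$ which is SCDT over $X$, is finite over $X\times Y$, and satisfies
$p^*\omega_X\cong q^*\omega_Y$.

The pull-back of the ample bundle $(\omega_X\boxtimes\omega_Y)^{\pm1}$ to $Z'$ is ample. It is
isomorphic to $p^*\omega_X^{\pm2}$ and to $q^*\omega_Y^{\pm2}$. Hence $p$ and $q$ are finite.
They are flat because the varieties are smooth of the same dimension. Exchanging $X$ and $Y$,
we get a correspondence $Z''$ with the same properties which is SCDT over $Y$. Put
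$Z=Z'\sqcup Z''$. It is SCDT over both $X$ and $Y$.

The right and left adjoints of $\Phi$ are $p_*(\omega_{Z/Y}\otimes q^*-)$ and
$p_*(\omega_{Z/X}\otimes q^*-)$. They are isomorphic by 1. For 3, apply
Proposition~\ref{prop_sufficient} and Lemma~\ref{lemma_kernel} to $\Phi$ with $N=\O_Z$, and to
$\Psi$ with $N=\omega_{Z/X}$.
\end{proof}

These results extend to equivariant derived categories.

\begin{corollary}
Let a finite group $G$ act on a variety $X$ defined over $\Qb$. Let $Y$ be any variety of
general type of the same dimension. Then $\D^b(\coh^G(X))$ is equivalent to the category of
comodules over an exact comonad on $\D(Y)$.
\end{corollary}
\begin{proof}
The morphism $X\to[X/G]$ is finite and SCDT, see the proof of~\cite[Theorem 9.6]{El}. So the
forgetful functor $\D^b(\coh^G(X))\to\D(X)$ has a right adjoint with split unit. The same is
then true for its composition with the functor from Theorem~\ref{th_general}.1. Apply
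Proposition~\ref{prop_beck}.
\end{proof}

\begin{example}
The Fermat quintic surface, a fake projective plane and the square of the Klein quartic are
defined over $\Qb$ and have ample canonical class. So Theorem~\ref{th_twosided} applies to any
two of them. No two of them have a common finite \'etale covering, since their universal
coverings are different.
\end{example}

\section{Curves and their products}\label{s8}

\begin{theorem}\label{th_curves}
For every variety $X$ of dimension $n$ there is a curve $C$ such that $X$ descends from $C^n$.
\end{theorem}
\begin{proof}
SCDT correspondences are preserved by extensions of the base field. So we may assume that $\k$
has finite transcendence degree over $\Q$. Let $C$ be a hyperelliptic curve of genus at least
$2$ whose branch points include $0$, $1$, $\infty$ and a transcendence basis of $\k$. Then
$\k_C=\k$, so $\kappa_C$ is injective by Lemma~\ref{lemma_KS}. By Theorem~\ref{th_criterion},
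it suffices to prove that $\tau_{X,C^n}\ne0$.

Put $\Omega=\Omega^1_{\k/\Q}$, and let $\Lambda=\bigoplus_j\Omega^j_{\k/\Q}[j]$ be the exterior
algebra, with zero differential. For a variety $S$ with a line bundle $L$, let $\sC(S,L)$ be the
alternating \v Cech complex of $\bigoplus_j\Omega^j_{S/\Q}\otimes L[j]$ for a finite affine
covering. This is a dg module over $\Lambda$ with an additional grading by $j$, which we call
the weight. The sequence~\eqref{eq_KS} splits on affine subsets. Hence $\sC(S,L)$ has a finite
filtration with free quotients, and $\sC(S,L)\otimes_\Lambda\k$ is the analogous complex of
forms over $\k$.

Let $\sK=\Lambda\otimes\Sym(\Omega[2])$ be the Koszul resolution of $\k$, with $\Omega$ in
weight one. Let $\sK_m\subset\sK$ be the submodule of symmetric degree at most $m$. The
augmentation $\sK_n\to\k$ is a quasi-isomorphism in weights at most $n$. Therefore the class
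$1\in H^0(X,\Omega^n_X\otimes\omega_X^{-1})$, which has weight $n$, lifts to a cohomology class
$a$ of $\sC(X,\omega_X^{-1})\otimes_\Lambda\sK_n$.

Put $\sM=\sC(C,\omega_C)[1]$. The connecting map
$H^0(C,\omega_C^2)\to\Omega\otimes H^1(C,\omega_C)$ of~\eqref{eq_KS} is dual to $\kappa_C$, so
it is surjective. Hence $\Omega\cdot\eta_C=0$ in the cohomology of $\sM$. This gives a weight
preserving morphism of dg modules $\sK_1\to\sM$ which sends $1$ to a cocycle representing
$\eta_C$.

Next we construct a morphism $\sK_n\to\sK_1^{\otimes n}$ sending $1$ to $1$, the tensor power
being taken over $\Lambda$. Regard $\Sym\Omega$ as the ring of polynomial functions on
$\Omega^*$. The differential of $\sK$ is $f\mapsto\sum\epsilon_i\partial_if$, where
$\epsilon_i$ and $\partial_i$ are dual bases of $\Omega$ and $\Omega^*$. The module
$\sK_1^{\otimes n}$ is the tensor product of $\Lambda$ with the space of functions on
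$(\Omega^*)^n$ which are affine in each argument. Its differential is given by the same formula,
with $\partial_i$ acting diagonally. Restriction to the diagonal commutes with the $\partial_i$,
and it identifies the symmetric functions in this space with the polynomials of degree at most
$n$. The inverse map is the required morphism.

We get a weight preserving morphism $\sK_n\to\sM^{\otimes n}$ sending $1$ to
$\eta_C^{\otimes n}$. Apply it to $a$ and take the exterior product of forms. The result is a
class
$$\alpha\in H^n\bigl(X\times C^n,\ \Omega^n_{X\times C^n/\Q}\otimes
(\omega_X^{-1}\boxtimes\omega_{C^n})\bigr).$$
On such products, $\tau_{X,C^n}$ is induced up to sign by the map $\sM^{\otimes n}\to\k$ which
projects to weight zero and integrates. The composition $\sK_n\to\sM^{\otimes n}\to\k$ is the
augmentation. Hence $\tau_{X,C^n}(\alpha)=\pm1$.
\end{proof}

For curves the relation $\preceq$ can be described completely.

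\begin{predl}\label{prop_curves}
A curve $X$ descends from a curve $Y$ if and only if one of the following holds:
\begin{enumerate}
\item $X$ is rational;
\item $X$ and $Y$ are isogenous elliptic curves;
\item $Y$ has genus at least $2$ and $\k_X\subset\k_Y$.
\end{enumerate}
In particular, curves of genus at least $2$ are descent equivalent if and only if $\k_X=\k_Y$.
\end{predl}
\begin{proof}
In cases 1 and 2 there is a finite morphism $Y\to X$, and it is SCDT.

Let $g(Y)\ge2$. Then
$$H^1(W,\Omega^1_W\otimes V)=\k\ \oplus\ \bigl(H^1(\O_X)\otimes H^0(\omega_Y)\bigr)\ \oplus\
\bigl(H^1(T_X)\otimes H^0(\omega_Y^2)\bigr),$$
and $\tau_{X,Y}$ is induced, up to sign, by the projection to the first summand. The last
summand is $\Hom(H^1(T_Y),H^1(T_X))$. The obstruction to lifting an element $(c,c',b)$ to
absolute forms is $\pm c\,\kappa_X\pm b\circ\kappa_Y\in H^1(T_X)\otimes\Omega^1_{\k/\Q}$. So
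$\tau_{X,Y}\ne0$ if and only if $\ker\kappa_Y\subset\ker\kappa_X$. By Lemma~\ref{lemma_KS},
this means that $\k_X\subset\k_Y$. Now apply Theorem~\ref{th_criterion}.

It remains to consider the case $X\preceq Y$ with $g(X)\ge1$ and $g(Y)\le1$. By
Corollary~\ref{cor_big}, $X$ is elliptic. Take $Z_0$ from Lemma~\ref{lemma_spectral}.

If $Y$ were rational, $\lambda$ would be a nonzero section of $\O_Y(-2)$ on $Z_0$. Then $Z_0$
would be a copy of $X\times\{y\}$ for a point $y\in Y$. Its structure sheaf has $\At_X=0$,
which contradicts $t\ne0$.

So $Y$ is elliptic, and $\lambda$ is constant on $Z_0$. The condition $t\ne0$ says that
$c_1(\pi_*\O_{Z_0})$ has a nonzero component in $H^0(\omega_X)\otimes H^1(\O_Y)$. Such a
divisor class defines an isogeny between $X$ and $Y$.
\end{proof}

\begin{example}
Let $X$ and $Y$ be non-isogenous elliptic curves over $\Qb$. Then $\tau_{X,Y}\ne0$, but $X$
does not descend from $Y$. So Theorem~\ref{th_criterion} fails without the ampleness
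assumption.
\end{example}

\end{document}
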